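\documentclass[11pt]{article}

\usepackage{amsfonts,amsmath,latexsym}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}

\def\qed{\ifvmode\mbox{ }\else\unskip\fi\hskip 1em plus 10fill$\Box$}

\title{The fourth colour can cost a second exponential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct a $3$-uniform hypergraph on $2n$ vertices whose $3$-colour Ramsey
number is at most exponential in a power of $n$, but whose $4$-colour Ramsey
number is double exponential in $n$, like that of the complete hypergraph. Thus,
for triple systems, whether the growth is single or double exponential can
depend on the number of colours.
\end{abstract}

\section{Introduction}

For a $3$-uniform hypergraph $H$, let $r(H;q)$ be the least $N$ such that,
however the triples of an $N$-element set are coloured with $q$ colours, some
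colour contains a copy of $H$. We write $K_t^{(3)}$ for the complete $3$-uniform
hypergraph on $t$ vertices.

Erd\H{o}s and Rado~\cite{ER52} proved that $r(K_t^{(3)};q)\le 2^{2^{c_qt}}$ for
every $q$. When $q\ge4$, the stepping-up construction of Erd\H{o}s and Hajnal
(see~\cite{GRS90}) gives a lower bound of the same form. Erd\H{o}s, Hajnal and
Rado~\cite{EHR65} conjectured that two colours already force double exponential
growth, but the best published lower bounds are $2^{ct^2}$ for two colours and,
by a result of Conlon, Fox and Sudakov~\cite{CFS10}, $2^{t^{c\log t}}$ for three.
Stepping up also gives double exponential bounds for many hypergraphs other than
cliques~\cite{BFS23,CFS09}, again with four colours. This raises a basic
question. Is the need for a fourth colour only a defect of the construction, or
can the second exponential really disappear when that colour is taken away?

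It is known that the number of colours can matter. Conlon, Fox and
R\"odl~\cite{CFR17} showed that the Ramsey numbers of hedgehogs are polynomial
for two colours, at most quasi-polynomial for three and exponential for four.
Dubroff, Gir\~ao, Hurley and Yap~\cite{DGHY23} then obtained arbitrarily large
gaps in tower height between two colours and many colours by letting the
uniformity grow. However, the Ramsey numbers of $3$-uniform hedgehogs are at most
exponential for any fixed number of colours. As far as we know, no family of
triple systems in the literature has been shown to have double exponential Ramsey
numbers for one number of colours and smaller growth for another. We give such a
family here, and the change takes place between three colours and four.

The \emph{rake} $H_n$ has vertex set $A\cup B$, where $A=\{a_1,\dots,a_n\}$ and
$B=\{b_1,\dots,b_n\}$. Its edges are all triples with two vertices in $A$ and one
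in $B$, together with the triples $a_ib_ib_j$ for $1\le i<j\le n$.

\begin{theorem}\label{thm:main}
There are positive constants $C$ and $c$ such that, for all $n\ge10$,
\begin{itemize}
\item[(i)] $r(H_n;3)\le 2^{Cn^{24}}$,
\item[(ii)] $r(H_n;4)\ge 2^{2^{cn}}$.
\end{itemize}
\end{theorem}

By the Erd\H{o}s--Rado bound, part (ii) is sharp up to the value of $c$. Since
$H_n$ has $2n$ vertices and more than $n\binom n2$ edges, a random colouring
gives $r(H_n;2)\ge 2^{\Omega(n^2)}$. The Ramsey numbers of the rake are therefore
$2^{n^{\Theta(1)}}$ for two or three colours and $2^{2^{\Theta(n)}}$ for any
larger fixed number of colours. The theorem answers the question above for
hypergraphs in general. It does not determine the growth of $r(K_t^{(3)};3)$.

Most of the work lies in part (i). The Erd\H{o}s--Rado argument finds a sequence
in which the colour of a triple depends only on its first two vertices, and the
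second exponential comes from applying Ramsey's theorem for graphs to this
sequence. We show that, if there is no monochromatic rake, one can find a
sequence of small sets in which the colour of almost every triple depends only on
the set containing its \emph{first} vertex. The pigeonhole principle can then
replace Ramsey's theorem.

We set up this procedure in Section~\ref{sec:blocks}. We then prove
Theorem~\ref{thm:main}(i) in Section~\ref{sec:three} and
Theorem~\ref{thm:main}(ii) in Section~\ref{sec:four}, and close with some open
problems. Logarithms are to base $2$, and we have not tried to optimise the
exponent $24$.

\section{Building a clique from blocks}\label{sec:blocks}

In this section and the next, $n\ge10$ and $\chi$ is a $3$-colouring of the
triples of a finite set $V$. We fix the parameters
\[
T=4n^4,\qquad \eta=\frac{2n}{T}=\frac1{2n^3},\qquad h=2nT,\qquad
\Lambda=2T^{n+1}.
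\]
At each step of our procedure, some pairs of vertices will behave badly. The
following notion allows us to keep them under control.

\vspace{3mm}
{\bf Definition.} {\it In a graph with labelled edges, a \emph{chain} of length
$\ell$ is a sequence of distinct, pairwise adjacent vertices $v_1,\dots,v_\ell$
such that, for each $i<\ell$, all the edges $v_iv_j$ with $j>i$ have the same
label. We call this the label of $v_i$. A graph is
\emph{$(\lambda,\ell)$-shallow} if its edges can be labelled, using at most
$\lambda$ labels, so that there is no chain of length $\ell$.}
\vspace{3mm}

Being shallow is preserved by passing to subgraphs and by increasing $\lambda$ or
$\ell$. Moreover, if $F_1,\dots,F_s$ are $(\lambda,\ell)$-shallow, then their
union is $(s\lambda,s\ell)$-shallow. Indeed, label each edge of the union with an
index $i$ for which it lies in $F_i$, together with its label in $F_i$. In a
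chain of length $s\ell$, some index $i$ occurs in the labels of at least $\ell-1$
vertices. These vertices, followed by the last vertex of the chain, would give a
chain of length $\ell$ in $F_i$.

Our first lemma is the neighbourhood-chasing argument of Erd\H{o}s and
Szekeres~\cite{ES35}.

\begin{lemma}\label{lem:sparse}
Let $F$ be a $(\lambda,\ell)$-shallow graph on a non-empty set $U$ and let
$0<\delta<1$. Then there is $S\subseteq U$ with
$|S|\ge(\delta/\lambda)^\ell|U|$ such that $F[S]$ has maximum degree at most
$\delta|S|$.
\end{lemma}

{\bf Proof:}
Fix a labelling with no chain of length $\ell$ and let $U_0=U$. If $F[U_{i-1}]$
has a vertex $v_i$ of degree greater than $\delta|U_{i-1}|$, take the most common
label on the edges of $F[U_{i-1}]$ at $v_i$. Let $U_i$ be the set of vertices in
$U_{i-1}$ joined to $v_i$ by an edge with this label, so that
$|U_i|\ge(\delta/\lambda)|U_{i-1}|$. The vertices $v_1,v_2,\dots$ form a chain,
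so the process stops after fewer than $\ell$ steps. The last set is the required
$S$.
\qed

\vspace{3mm}
We now describe the sets that will take the place of single vertices in the
Erd\H{o}s--Rado argument.

\vspace{3mm}
{\bf Definition.} {\it A pair $(P,S)$ of disjoint non-empty subsets of $V$ is a
\emph{block} of colour $c$ if there is a $(\Lambda,h)$-shallow graph on $S$,
called the \emph{exceptional graph}, such that, for every pair $uv$ in $S$ which
is not one of its edges, at most $\eta|P|$ vertices $x\in P$ have
$\chi(xuv)\ne c$.

A set $W\subseteq V$ is \emph{$(\delta,\gamma,M)$-rich} if, for every
$S\subseteq W$ with $|S|\ge M$ and every graph $F$ on $S$ with maximum degree at
most $\delta|S|$, there is a block $(P,S')$ such that $P\cup S'\subseteq S$,
$|S'|\ge\gamma|S|$ and $F$ has no edge between $P$ and $S'$.}

\begin{lemma}\label{lem:clique}
Let $0<\delta,\gamma<1$ and $M\ge1$, and put
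\[
\rho=\gamma\left(\frac{\delta}{6n\Lambda}\right)^{6nh}.
\]
If $W$ is $(\delta,\gamma,M)$-rich and $|W|\ge M\rho^{-6n}$, then $W$ contains a
monochromatic copy of $K_{2n}^{(3)}$.
\end{lemma}

{\bf Proof:}
Let $S_0=W$. For $i=1,\dots,6n$, we will find a block $(P_i,S_i)$, with
exceptional graph $F_i$, such that $P_i\cup S_i\subseteq S_{i-1}$,
$|S_i|\ge\rho^i|W|$ and none of $F_1,\dots,F_{i-1}$ has an edge between $P_i$ and
$S_i$.

Suppose that the first $i-1$ blocks have been found and let $F$ be the graph
induced on $S_{i-1}$ by $F_1\cup\dots\cup F_{i-1}$. This graph is
$(6n\Lambda,6nh)$-shallow. By Lemma~\ref{lem:sparse}, there is
$S\subseteq S_{i-1}$ with
\[
|S|\ge(\rho/\gamma)|S_{i-1}|\ge\rho^i|W|\ge M
\]
such that $F[S]$ has maximum degree at most $\delta|S|$. Applying the richness of
$W$ to $S$ and $F[S]$ gives a block $(P_i,S_i)$ with
$|S_i|\ge\gamma|S|\ge\rho|S_{i-1}|$ and no edge of $F$ between $P_i$ and $S_i$,
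as required.

Choose a set $I$ of $2n$ indices whose blocks have the same colour $c$. For each
$i\in I$, pick $x_i\in P_i$ independently and uniformly at random. These vertices
are distinct, since the $P_i$ are disjoint. If $i<j<k$ are in $I$, then
$x_j\in P_j$ and $x_k\in S_j$, so $x_jx_k$ is a pair in $S_i$ which is not an
edge of $F_i$. Hence, $\chi(x_ix_jx_k)\ne c$ with probability at most $\eta$. As
$\binom{2n}{3}\eta<1$, there is a choice for which every triple has colour $c$.
\qed

\section{Three colours}\label{sec:three}

We will apply Lemma~\ref{lem:clique} twice. The first application shows that a
certain two-coloured configuration occurs in every moderately large set. The
second uses this configuration to form blocks.

The \emph{link} of a vertex $y$ is the colouring of the pairs in
$V\setminus\{y\}$ which gives $uv$ the colour $\chi(yuv)$. In an edge-coloured
complete graph, a \emph{mixed grid} of type $(c,c')$, where $c$ and $c'$ are
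distinct colours, is a $T\times T$ array of distinct vertices in which every row
is a clique of colour $c$ and every column is a clique of colour $c'$.

The next lemma says that a graph colouring with no mixed grid has a large subset
on which one colour predominates. Its proof ends with a count in which two
colours would each need a majority, of the kind used for hedgehogs
in~\cite{CFR17}.

\begin{lemma}\label{lem:nogrid}
If a $3$-colouring of the pairs of a non-empty set $S$ contains no mixed grid,
then there is $S'\subseteq S$ with $|S'|\ge2^{-40T^2}|S|$ in which two of the
three colours contain no clique of order $5T$.
\end{lemma}

{\bf Proof:}
Let $K=5T+7$ and start with $U=S$. Suppose that, for some distinct colours $c$
and $c'$, the set $U$ contains a clique $Q$ of order $T$ and colour $c$ such that
at least $2^{-K}|U|$ vertices of $U$ are joined to all of $Q$ in colour $c'$. We
then record $Q$ and $(c,c')$, replace $U$ by the set of these vertices and
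repeat. If there were $6T$ such steps, then $T$ of them would have the same pair
$(c,c')$, and the corresponding cliques would be the rows of a mixed grid. So we
reach a set $U$ with $|U|\ge2^{-6TK}|S|$ in which no further step is possible.

Let $D\subseteq U$ be a clique of order $5T$ and colour $c$. By the choice of
$U$, the number of vertices in $U$ which are joined to at least $T$ vertices of
$D$ in a single colour other than $c$ is at most
\[
2\binom{5T}{T}2^{-K}|U|\le\frac{|U|}{64}.
\]
Every other vertex of $U$ is joined in colour $c$ to at least $3T$ vertices
of~$D$.

For each colour $c$, let $X_c$ be the union of a maximal family of disjoint
cliques of order $5T$ and colour $c$ in $U$. We claim that $|X_c|\ge|U|/4$ for at
most one colour. Suppose instead that this holds for distinct colours $c$ and
$c'$. For each clique $D$ in the family defining $X_c$, at least
$\frac{15}{16}|X_{c'}|$ vertices of $X_{c'}$ are joined in colour $c$ to at least
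$\frac35|D|$ vertices of $D$. Summing over $D$, we see that at least
$\frac9{16}|X_c||X_{c'}|$ of the ordered pairs in $X_c\times X_{c'}$ are edges of
colour $c$. By symmetry, at least as many are edges of colour $c'$, which is
impossible.

We may therefore choose two colours $c$ and $c'$ with $|X_c|,|X_{c'}|<|U|/4$. By
maximality, $S'=U\setminus(X_c\cup X_{c'})$ contains no clique of order $5T$ in
either of them. Finally, $|S'|\ge2^{-6TK-1}|S|\ge2^{-40T^2}|S|$.
\qed

\begin{lemma}\label{lem:grid}
There is an integer $M=2^{O(n^9)}$ with the following property. If $\chi$ has no
monochromatic $K_{2n}^{(3)}$, then every set $W\subseteq V$ of order $M$ contains
a vertex $y$ whose link has a mixed grid in $W\setminus\{y\}$.
\end{lemma}

{\bf Proof:}
Let $\delta=1/4$ and $\gamma=2^{-40T^2-1}$, and define $\rho$ as in
Lemma~\ref{lem:clique}. Since $T=O(n^4)$, $h=O(n^5)$ and
$\log\Lambda=O(n\log n)$, we have $\log(1/\rho)=O(n^8)$. We take
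$M=\lceil4\rho^{-6n}\rceil$.

Suppose that a set $W$ of order $M$ contains no such vertex. By
Lemma~\ref{lem:clique}, we will have a contradiction if we show that $W$ is
$(\delta,\gamma,4)$-rich. Let $S\subseteq W$ have order at least $4$ and let $F$
be a graph on $S$ with maximum degree at most $|S|/4$. Pick any $y\in S$. At
least $|S|/2$ vertices of $S\setminus\{y\}$ are not adjacent to $y$ in $F$.
Applying Lemma~\ref{lem:nogrid} to the link of $y$ on these vertices, we obtain a
set $S'$ with $|S'|\ge\gamma|S|$ and a colour $c$ such that the other two colours
of the link contain no clique of order $5T$ in $S'$.

Call a pair $uv$ in $S'$ exceptional if $\chi(yuv)\ne c$ and label it with
$\chi(yuv)$. A chain of length $h\ge10T$ would contain $5T$ vertices with the
same label, and these would form a clique in that colour. The exceptional graph
is therefore $(\Lambda,h)$-shallow, so $(\{y\},S')$ is a block. Since $F$ has no
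edge between $y$ and $S'$, the set $W$ is rich.
\qed

\vspace{3mm}
The last lemma is where we use both the structure of the rake and the fact that
there are only three colours. The rows of a mixed grid rule out one colour and
the columns rule out a second. As in the embedding of hedgehogs in~\cite{CFR17},
we look at the pairs which lie in many triples of a given colour and choose their
third vertices greedily.

\begin{lemma}\label{lem:block}
Suppose that $\chi$ has no monochromatic $H_n$. Let $P$ be a $T\times T$ array
and let $S$ be a non-empty set, disjoint from $P$, such that $P$ is a mixed grid
of the same type $(c,c')$ in the link of every $y\in S$. Then $(P,S)$ is a block
whose colour is the one different from $c$ and $c'$.
\end{lemma}

{\bf Proof:}
By a \emph{line} we mean a row or column of $P$. Put $c_L=c$ if $L$ is a row and
$c_L=c'$ if $L$ is a column. Every triple with two vertices in $L$ and one in $S$
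then has colour $c_L$.

Call a pair $uv$ in $S$ exceptional if there are a line $L$ and an $n$-element
set $I\subseteq L$ such that $\chi(xuv)=c_L$ for all $x\in I$. Label $uv$ with
one such pair $(L,I)$. This uses at most $2T\cdot T^n=\Lambda$ labels.

Suppose that there is a chain of length $h=2nT$. It has $2nT-1$ labelled vertices
and there are $2T$ lines, so some line $L$ occurs in the labels of $n$ of them.
Call these vertices $b_1,\dots,b_n$, in their order along the chain, and let
$(L,I_i)$ be the label of $b_i$. Since each $I_i$ has $n$ elements, we may choose
distinct vertices $a_i\in I_i$ for $1\le i\le n$. For $i<j$, the pair $b_ib_j$
has label $(L,I_i)$, so $\chi(a_ib_ib_j)=c_L$. As the $a_i$ all lie in $L$, every
triple $a_ia_jb_k$ also has colour $c_L$. This is a monochromatic $H_n$, a
contradiction. Hence, the exceptional graph is $(\Lambda,h)$-shallow.

If $uv$ is not exceptional, then each row contains fewer than $n$ vertices $x$
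with $\chi(xuv)=c$ and each column contains fewer than $n$ vertices $x$ with
$\chi(xuv)=c'$. So, for all but at most $2nT=\eta|P|$ vertices $x\in P$, the
triple $xuv$ has the third colour.
\qed

\vspace{3mm}
We can now put these pieces together.

\vspace{3mm}
{\bf Proof of Theorem~\ref{thm:main}(i):}
Suppose that $\chi$ has no monochromatic $H_n$ and, hence, no monochromatic
$K_{2n}^{(3)}$. Let $M$ be given by Lemma~\ref{lem:grid} and put
\[
p=T^2,\qquad \delta=\frac1{2pM^{p+1}},\qquad \gamma=\frac1{12M^{p+1}}.
\]
We claim that $V$ is $(\delta,\gamma,M)$-rich.

Let $S\subseteq V$ have order $s\ge M$ and let $F$ be a graph on $S$ with maximum
degree at most $\delta s$. We count the pairs $(P,y)$ such that $y\in S$ and $P$
is an array in $S\setminus\{y\}$ which is a mixed grid in the link of $y$. Each
pair involves $p+1$ vertices and, by Lemma~\ref{lem:grid}, each $M$-element
subset of $S$ contains at least one pair. The number of pairs is therefore at
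least
\[
\binom sM\Big/\binom{s-p-1}{M-p-1}
=\binom s{p+1}\Big/\binom M{p+1}\ge\left(\frac sM\right)^{p+1}.
\]
The number of pairs for which $F$ has an edge between $y$ and $P$ is at most
$p\delta s^{p+1}=\frac12(s/M)^{p+1}$, and we discard them. There are at most
$s^p$ arrays and six types. Hence, for some array $P$ and some type, the set $S'$
of vertices $y$ for which $(P,y)$ remains and has this type satisfies
\[
|S'|\ge\frac{1}{6s^p}\cdot\frac12\left(\frac sM\right)^{p+1}=\gamma s.
\]
By Lemma~\ref{lem:block}, $(P,S')$ is a block, and $F$ has no edge between $P$
and $S'$. This proves the claim.

Lemma~\ref{lem:clique} now implies that $|V|<M\rho^{-6n}$, where
$\rho=\gamma(\delta/6n\Lambda)^{6nh}$. Since $p=O(n^8)$ and $\log M=O(n^9)$, both
$\log(1/\delta)$ and $\log(1/\gamma)$ are $O(n^{17})$. As $6nh=O(n^6)$, we get
$\log(1/\rho)=O(n^{23})$ and so $\log|V|=O(n^{24})$.
\qed

\section{Four colours}\label{sec:four}

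For the lower bound, we use the stepping-up colouring of Erd\H{o}s and
Hajnal~\cite{GRS90}, which was applied to hypergraphs other than cliques
in~\cite{CFS09}. Our task is to show that a monochromatic rake, like a
monochromatic clique, forces a large monochromatic clique in the underlying graph
colouring.

\vspace{3mm}
{\bf Proof of Theorem~\ref{thm:main}(ii):}
Let $m=\lfloor(n-1)/3\rfloor\ge3$ and $L=\lfloor2^{m/2}\rfloor$. By a theorem of
Erd\H{o}s~\cite{E47}, there is a $2$-colouring $\varphi$ of the pairs of
$\{1,\dots,L\}$ with no monochromatic clique of order $m$.

We colour the triples of $\{0,1\}^L$ as follows. Given three distinct strings,
let $d$ be the first coordinate in which they do not all agree. Exactly two of
them have the same entry in this coordinate. Let $\epsilon\in\{0,1\}$ be that
entry and let $d'>d$ be the first coordinate in which these two strings differ.
We give the triple the colour $(\epsilon,\varphi(dd'))$. This uses four colours,
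and it will suffice to show that there is no monochromatic $H_n$.

Suppose that there is one, with vertex set $U_0=A\cup B$. Complementing every
string changes $\epsilon$ but preserves $d$ and $d'$, so we may assume that its
colour is $(0,\kappa)$ for some $\kappa$. For $k=1,\dots,3m$, let $d_k$ be the
first coordinate in which the strings of $U_{k-1}$ do not all agree. Split
$U_{k-1}$ into the set $U_k$ of strings with entry $0$ in this coordinate and the
set $R_k$ of strings with entry $1$. Both sets are non-empty and
$d_1<d_2<\cdots$. Since every edge has $\epsilon=0$,
\begin{equation}\label{eq:side}
\text{no edge of the rake has two vertices in $R_k$ and one in $U_k$.}
\end{equation}

We show by induction on $k$ that $R_k$ is either a single vertex of $A$ or a
subset of $B$, and that $U_k$ contains at least $n-k$ vertices from each of $A$
and $B$. In particular, the process is well defined.

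Since $k\le3m\le n-1$, the set $U_{k-1}$ contains at least two vertices from each
of $A$ and $B$. If $U_k$ did not meet $A$, it would contain a vertex of $B$,
while $R_k$ would contain two vertices of $A$, contrary to~\eqref{eq:side}. So
$U_k$ meets $A$ and, by~\eqref{eq:side} again, $R_k$ cannot meet both $A$ and
$B$. If $R_k\subseteq A$, then $U_k$ meets $B$ and~\eqref{eq:side} gives
$|R_k|=1$. We call this an $A$-step. Otherwise, $R_k\subseteq B$ and we have a
$B$-step. In this case, if $b_i,b_j\in R_k$ with $i<j$, then
applying~\eqref{eq:side} to the edge $a_ib_ib_j$ shows that $a_i$ was removed at
an earlier step. Thus, every vertex $b_i$ removed so far either had the largest
index among those removed at its step or has also lost its partner $a_i$. If
$\alpha$ of the first $k$ steps are $A$-steps, we have therefore removed $\alpha$
vertices of $A$ and at most $(k-\alpha)+\alpha=k$ vertices of $B$. This completes
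the induction.

Let $Z=U_{3m}$ and note that $Z$ meets $B$. If $k<l$, then a triple with one
vertex in each of $R_k$, $R_l$ and $Z$ has colour $(0,\varphi(d_kd_l))$. So
$\varphi(d_kd_l)=\kappa$ whenever some edge of the rake has this form.

If there are at least $m$ $A$-steps, then the vertices removed at any two of
them, together with a vertex of $Z\cap B$, form such an edge. The corresponding
coordinates $d_k$ give a monochromatic clique of order at least $m$ in $\varphi$.

Otherwise, there are more than $2m$ $B$-steps. Choose one vertex $b_i$ removed at
each of them and discard those for which $a_i\notin Z$. Fewer than $m$ are
discarded, so more than $m$ remain. For any two remaining vertices $b_i$ and
$b_j$ with $i<j$, the edge $a_ib_ib_j$ has the required form, and we again obtain
a monochromatic clique of order $m$ in $\varphi$.

Both cases contradict the choice of $\varphi$. Hence,
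$r(H_n;4)>2^L\ge2^{2^{cn}}$ for a suitable constant $c>0$.
\qed

\section{Concluding remarks}

We end with three directions in which Theorem~\ref{thm:main} might be extended.

\subsection{Towards cliques}

The stepping-up colouring sorts the triples into two classes, according to the
value of $\epsilon$, and spends two colours on each class. This makes it free of
monochromatic rakes. By Theorem~\ref{thm:main}(i), any $3$-colouring which gives
a double exponential lower bound for $r(K_t^{(3)};3)$ must behave differently, in
that it must contain monochromatic rakes on $2^{\Omega(t)}$ vertices.

The only obstacle to proving part (i) for a denser hypergraph is
Lemma~\ref{lem:block}. There it is important that the edges with two vertices in
$B$ can be found greedily along a chain. A natural next case is the hypergraph
$J_n$ whose edges are all the triples meeting both $A$ and $B$.

\begin{problem}
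Is $r(J_n;3)\le2^{n^{O(1)}}$?
\end{problem}

\subsection{Hypergraphs of a given size}

The largest $4$-colour Ramsey number of a $3$-uniform hypergraph with $m$ edges
and no isolated vertices is $2^{2^{\Theta(\sqrt m)}}$. The lower bound is due to
Conlon, Fox and Sudakov~\cite{CFS09} and the upper bound to Brada\v{c}, Fox and
Sudakov~\cite{BFS23}. The rake has $m=\Theta(n^3)$ edges, so its $4$-colour
Ramsey number is only $2^{2^{\Theta(m^{1/3})}}$.

\begin{problem}
Does every $3$-uniform hypergraph $H$ with $n$ vertices and $O(n^2)$ edges
satisfy $r(H;3)\le2^{2^{o(n)}}$?
\end{problem}

\subsection{Other numbers of colours}

We do not know whether the step from three colours to four is the only place
where a second exponential can appear.

\begin{problem}
For which $q\ge2$ is there a family of $3$-uniform hypergraphs $H$ such that,
with $n$ the number of vertices of $H$, we have $r(H;q)\le2^{n^{O(1)}}$ and
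$r(H;q+1)\ge2^{2^{n^{\Omega(1)}}}$?
\end{problem}

\begin{thebibliography}{99}

\bibitem{BFS23}
D. Brada\v{c}, J. Fox and B. Sudakov, Ramsey numbers of hypergraphs of a given
size, preprint, 2023.

\bibitem{CFR17}
D. Conlon, J. Fox and V. R\"odl, Hedgehogs are not colour blind,
{\it J. Comb.} {\bf 8} (2017), 475--485.

\bibitem{CFS09}
D. Conlon, J. Fox and B. Sudakov, Ramsey numbers of sparse hypergraphs,
{\it Random Structures Algorithms} {\bf 35} (2009), 1--14.

\bibitem{CFS10}
D. Conlon, J. Fox and B. Sudakov, Hypergraph Ramsey numbers,
{\it J. Amer. Math. Soc.} {\bf 23} (2010), 247--266.

\bibitem{DGHY23}
Q. Dubroff, A. Gir\~ao, E. Hurley and C. Yap, Tower gaps in multicolour Ramsey
numbers, {\it Forum Math. Sigma} {\bf 11} (2023), e84.

\bibitem{E47}
P. Erd\H{o}s, Some remarks on the theory of graphs,
{\it Bull. Amer. Math. Soc.} {\bf 53} (1947), 292--294.

\bibitem{EHR65}
P. Erd\H{o}s, A. Hajnal and R. Rado, Partition relations for cardinal numbers,
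{\it Acta Math. Acad. Sci. Hungar.} {\bf 16} (1965), 93--196.

\bibitem{ER52}
P. Erd\H{o}s and R. Rado, Combinatorial theorems on classifications of subsets of
a given set, {\it Proc. London Math. Soc. (3)} {\bf 2} (1952), 417--439.

\bibitem{ES35}
P. Erd\H{o}s and G. Szekeres, A combinatorial problem in geometry,
{\it Compositio Math.} {\bf 2} (1935), 463--470.

\bibitem{GRS90}
R. L. Graham, B. L. Rothschild and J. H. Spencer, {\it Ramsey theory}, 2nd
edition, Wiley, 1990.

\end{thebibliography}

\end{document}
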